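\documentclass[11pt,reqno]{amsart}
\usepackage{enumerate,amsmath,amssymb,amsthm,hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in
\advance\evensidemargin by -.6in
\newtheorem{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{id}
\newcommand{\g}{\mathfrak g}
\newcommand{\bc}{\mathbf C}
\newcommand{\bz}{\mathbf Z}
\newcommand{\ba}{\mathbf A}
\newcommand{\bs}{\mathbf S}
\newcommand{\be}{\mathbf E}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title[Koszul algebras from simple Lie algebras: a short proof]{A short proof of the Koszul property for algebras of invariants arising from simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

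\begin{abstract}
Let $\g$ be a simple Lie algebra and let $\Psi$ be a set of positive roots cut out by a face of the convex hull of all roots. Chari and Greenstein attached to $\Psi$ two families of algebras of $\g$-invariants, built from $S(\g)$ and from $\ext\g$. They proved that these algebras are Koszul, that the two families are related by quadratic duality, and that $|\Psi|$ is a sharp bound for the global dimension in the first family. We give a short direct proof of this theorem. The algebras are the values at $S(\g)$ and $\ext\g$ of a functor which is exact and preserves tensor products, and the required resolutions are the images of the two classical Koszul complexes.
\end{abstract}
\maketitle

\section*{Introduction}

This paper is concerned with a family of algebras which first appeared in the study of finite-dimensional representations of loop algebras. Let $\g$ be a simple Lie algebra and let $\Psi$ be a set of positive roots consisting of all the roots at which some linear functional is maximal. In \cite{CG}, Chari and Greenstein associated with $\Psi$ and a suitable set $F$ of dominant weights two graded algebras, $\bs_\Psi^\g(F)$ and $\be_\Psi^\g(F)$. Their main theorem \cite[Theorem~1]{CG} asserts that both are Koszul, that the first has global dimension at most $|\Psi|$ with equality for suitable $F$, and that its quadratic dual is the opposite of the second.

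The proof in \cite{CG} passes through the category $\mathcal G_2$ of graded modules over $\g\ltimes\g_{\rm ad}$. One truncates the projective objects of $\mathcal G_2$, computes extensions in the truncated categories and identifies the endomorphism algebra of a projective generator. The numerical criterion of \cite{BGS} then gives the Koszul property of $\bs_\Psi^\g(F)$ for finite $F$. Further arguments handle infinite $F$ and the algebras $\be_\Psi^\g(F)$. Chari, Khare and Ridenour \cite{CKR} followed the same route to treat the symmetric algebra of an arbitrary finite-dimensional module. Greenstein \cite{G} observed that $F$ can be any interval closed set, and Greenstein and Mazorchuk \cite{GM} developed a general Koszul duality for categories such as $\mathcal G_2$.

Our proof uses none of these steps. The formula defining the algebras still makes sense when $S(\g)$ is replaced by a graded $\g$-module, and so defines a functor $\Phi$. We check in a few lines that $\Phi$ is exact and preserves tensor products. It therefore takes the Koszul resolution of the trivial module to a linear projective resolution. This proves the Koszul property for both algebras and for finite and infinite $F$ at once. The global dimension is read off from the same resolution. Beyond elementary homological algebra we need only textbook facts about finite-dimensional $\g$-modules.

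The ingredients have earlier sources. The weight inequality and the decomposition of invariants used in Section~\ref{FUN} are those of \cite[Lemmas~2.3 and~4.1]{CG}, and they are combined in \cite[\S\S4.2, 4.4]{CG} to show that the algebras are quadratic; we prove both here. The Koszul complex of $S(\g)$ is used in \cite[\S3.1]{CG} to resolve the simple objects of $\mathcal G_2$. For a finite group, the untruncated analogue of $\Phi$ is familiar from the theory of McKay quivers (cf.~\cite{Gi,BSW,BFIL}), and Liu \cite[Lemma~4.2]{L} states its exactness and monoidality and uses them to transport a resolution. The passage of the Koszul property to convex subcategories is also well known (see, for instance, \cite{GL}). Our contribution is to observe that the truncation by $\Psi$ is itself monoidal on a class of modules containing all terms of the Koszul complexes, and that the whole theorem follows from this.

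The paper is organized as follows. Section~\ref{MR} contains the definitions and the statement of the theorem. The functor $\Phi$ is constructed in Section~\ref{FUN}. In Section~\ref{HOM} we prove the Koszul property and compute the global dimension, and in Section~\ref{QUAD} we find the quadratic dual. Section~\ref{CAT}, which is not needed for the main theorem, recovers the relation with $\mathcal G_2$ as a consequence.

\section{Main results}\label{MR}

We work over the field $\bc$ of complex numbers and write $\bz_+$ for the non-negative integers. The component of degree $k$ of a graded space $X$ is denoted by $X[k]$.

\subsection{}\label{MR10}
Let $\g$ be a finite-dimensional simple Lie algebra with a fixed Cartan subalgebra, roots $R$, positive roots $R^+$, weight lattice $P$ and dominant weights $P^+$. Let $(\cdot,\cdot)$ be the form on $P$ coming from the Killing form, and let $V(\lambda)$ be the simple module of highest weight $\lambda\in P^+$.

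Fix $\xi\in P$, set $\max\xi=\max_{\alpha\in R}(\alpha,\xi)$, and assume that
$$\Psi=\{\alpha\in R:(\alpha,\xi)=\max\xi\}$$
is contained in $R^+$. Then $\xi\ne0$, so $\max\xi>0$. The linear function $\ell(\eta)=(\eta,\xi)/\max\xi$ satisfies
\begin{equation}\label{face}
\ell(\alpha)\le1\quad\text{for all }\alpha\in R\cup\{0\},\quad\text{with equality if and only if }\alpha\in\Psi.
\end{equation}
For $\lambda,\mu\in P^+$, write $\lambda\le_\Psi\mu$ if $\mu-\lambda$ is a sum of elements of $\Psi$, and let $d_\Psi(\lambda,\mu)$ be the least number of terms in such a sum. By \eqref{face},
$$d_\Psi(\lambda,\mu)=\ell(\mu-\lambda).$$
A set $F\subset P^+$ is \emph{interval closed} if $\lambda\le_\Psi\nu\le_\Psi\mu$ with $\lambda,\mu\in F$ and $\nu\in P^+$ implies $\nu\in F$. Examples are $P^+$ and the sets
$$\le_\Psi\nu=\{\lambda\in P^+:\lambda\le_\Psi\nu\},\qquad \mu\le_\Psi\;=\{\lambda\in P^+:\mu\le_\Psi\lambda\},\qquad [\mu,\nu]_\Psi=(\le_\Psi\nu)\cap(\mu\le_\Psi).$$

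\subsection{}\label{MR20}
Given a finite-dimensional $\g$-module $X$ and $\lambda,\mu\in P^+$, set
$$H_{\lambda\mu}(X)=\Hom_\g(V(\lambda),X\otimes V(\mu))=(V(\lambda)^*\otimes X\otimes V(\mu))^\g.$$
For $\phi\in H_{\lambda\nu}(X)$ and $\psi\in H_{\nu\mu}(Y)$, define
$$\phi*\psi=(\id_X\otimes\psi)\circ\phi\in H_{\lambda\mu}(X\otimes Y).$$
This operation is associative and is natural in $X$ and $Y$. On invariant tensors it is the contraction of $V(\nu)$ with $V(\nu)^*$.

Let $A$ be $S(\g)$ or $\ext\g$. For $F\subset P^+$, the algebra defined in \cite{CG} is
$$\ba_\Psi^\g(F)=\bigoplus_{\lambda,\mu\in F\,:\,\lambda\le_\Psi\mu}H_{\lambda\mu}\big(A[d_\Psi(\lambda,\mu)]\big).$$
It is graded by $d_\Psi$. The product is $*$ followed by the multiplication of $A$ when the two inner weights agree, and is zero otherwise. We write $\bs_\Psi^\g(F)$ if $A=S(\g)$ and $\be_\Psi^\g(F)$ if $A=\ext\g$. In both cases the component of degree zero is
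$$D=\bigoplus_{\lambda\in F}\bc1_\lambda,\qquad 1_\lambda=\id_{V(\lambda)}.$$

\subsection{}\label{MR30}
Let $B$ be a $\bz_+$-graded algebra with $B[0]=D$. All left modules are assumed to satisfy $M=\bigoplus_\lambda1_\lambda M$, and similarly on the right. The algebra $B$ is \emph{Koszul} if the left module $D$ has a graded projective resolution whose $j$th term is generated in degree $j$ for every $j$ (cf.~\cite[Definition~1.2.1]{BGS}).

Suppose that $B=T_D(W)/\langle\mathcal R\rangle$, where $W$ is a $D$-bimodule with $\dim1_\lambda W1_\mu<\infty$ for all $\lambda,\mu$, and $\mathcal R$ is a sub-bimodule of $W\otimes_DW$. The \emph{quadratic dual} of $B$ is obtained by reversing the arrows and imposing the orthogonal relations. That is, $B^!=T_D(W^\vee)/\langle\mathcal R^\perp\rangle$, where $1_\mu W^\vee1_\lambda=(1_\lambda W1_\mu)^*$ and $\mathcal R^\perp$ is the annihilator of $\mathcal R$ under the pairing $(f'\otimes f,w\otimes w')\mapsto f(w)f'(w')$.

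\subsection{}
We shall prove the following.
\begin{thm}\label{main}
Let $F\subset P^+$ be non-empty and interval closed.
\begin{enumerate}[{\rm(i)}]
\item The algebras $\bs_\Psi^\g(F)$ and $\be_\Psi^\g(F)$ are Koszul.
\item The left global dimension of $\bs_\Psi^\g(F)$ is the largest $j$ such that $\be_\Psi^\g(F)[j]\ne0$, and is at most $|\Psi|$. There exist $\mu'\le_\Psi\nu'$ in $P^+$ such that it equals $|\Psi|$ whenever $\mu',\nu'\in F$.
\item Both algebras are quadratic, and $\bs_\Psi^\g(F)^!\cong\be_\Psi^\g(F)^{op}$.
\end{enumerate}
\end{thm}
Taking $F$ to be $P^+$, $\le_\Psi\nu$, $\mu\le_\Psi$ or $[\mu,\nu]_\Psi$ gives all the assertions of \cite[Theorem~1]{CG}. Note that when $(\mu,\nu)=(\mu',\nu')$, each of these four sets contains $\mu'$ and $\nu'$.

\emph{From now on $F$ is a fixed non-empty interval closed set.}

\section{The functor \texorpdfstring{$\Phi$}{Phi}}\label{FUN}

\subsection{}\label{FUN10}
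We begin with three classical facts.
\begin{lem}
Let $X,Y$ be finite-dimensional $\g$-modules and let $\lambda,\mu\in P^+$.
\begin{enumerate}[{\rm(i)}]
\item If $H_{\lambda\mu}(X)\ne0$, then $\lambda-\mu$ is a weight of $X$.
\item The converse holds if $\mu+\eta\in P^+$ for all weights $\eta$ of $X$.
\item The operation $*$ is an isomorphism $\bigoplus_{\nu\in P^+}H_{\lambda\nu}(X)\otimes H_{\nu\mu}(Y)\to H_{\lambda\mu}(X\otimes Y)$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $H_{\lambda\mu}(X)\cong\Hom_\g(V(\lambda)\otimes V(\mu)^*,X)$. The module $V(\lambda)\otimes V(\mu)^*$ is generated by the tensor product of a highest and a lowest weight vector, which has weight $\lambda-\mu$. This proves (i).

Under the hypothesis of (ii), Weyl's character formula and the Weyl group invariance of $\ch X$ give $\ch(X\otimes V(\mu))=\sum_\eta\dim X_\eta\,\ch V(\mu+\eta)$, and (ii) follows.

By complete reducibility and Schur's lemma, the evaluation map $\bigoplus_\nu V(\nu)\otimes H_{\nu\mu}(Y)\to Y\otimes V(\mu)$ is an isomorphism. Applying $\Hom_\g(V(\lambda),X\otimes-)$ to it gives (iii).
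\end{proof}

\subsection{}\label{FUN20}
Call a $\bz_+$-graded $\g$-module $X$ \emph{admissible} if, for every $k$, the module $X[k]$ is finite-dimensional and each of its weights is a sum of $k$ elements of $R\cup\{0\}$. The tensor algebra $T(\g)$ is admissible, and so are graded submodules, quotients and tensor products of admissible modules. We always place $\g$ in degree one.

Suppose that $X$ is admissible and $H_{\lambda\mu}(X[k])\neq0$. By Lemma~\ref{FUN10}(i) and since $R=-R$, the weight $\mu-\lambda$ is a sum of $k$ elements of $R\cup\{0\}$. Hence \eqref{face} gives
\begin{equation}\label{ineq}
H_{\lambda\mu}(X[k])\ne0\implies\ell(\mu-\lambda)\le k,\quad\text{with equality only if }\lambda\le_\Psi\mu.
\end{equation}
Define a functor from admissible modules to graded $D$-bimodules by
$$\Phi(X)=\bigoplus_{\lambda,\mu\in F\,:\,\lambda\le_\Psi\mu}H_{\lambda\mu}\big(X[d_\Psi(\lambda,\mu)]\big).$$
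The summand indexed by $(\lambda,\mu)$ is $1_\lambda\Phi(X)1_\mu$ and has degree $d_\Psi(\lambda,\mu)$. Thus $\Phi(\bc)=D$ and $\Phi(A)=\ba_\Psi^\g(F)$.

\begin{prop}
The functor $\Phi$ is exact, and for admissible $X,Y$ the operation $*$ induces a natural isomorphism of graded $D$-bimodules
$$\Phi(X)\otimes_D\Phi(Y)\cong\Phi(X\otimes Y).$$
\end{prop}
\begin{proof}
Exactness follows from complete reducibility. Let $\lambda,\mu\in F$. The $(\lambda,\mu)$-components of both sides vanish unless $\lambda\le_\Psi\mu$, so assume this and set $d=\ell(\mu-\lambda)$. By Lemma~\ref{FUN10}(iii),
$$1_\lambda\Phi(X\otimes Y)1_\mu\cong\bigoplus_{i+j=d}\ \bigoplus_{\nu\in P^+}H_{\lambda\nu}(X[i])\otimes H_{\nu\mu}(Y[j]).$$
For a non-zero summand, \eqref{ineq} gives $\ell(\nu-\lambda)\le i$ and $\ell(\mu-\nu)\le j$. In these two inequalities both the left sides and the right sides add up to $d$, so both are equalities. Therefore $\lambda\le_\Psi\nu\le_\Psi\mu$, $i=d_\Psi(\lambda,\nu)$ and $j=d_\Psi(\nu,\mu)$. Moreover $\nu\in F$, since $F$ is interval closed. The sum thus reduces to $\bigoplus_{\nu\in F}1_\lambda\Phi(X)1_\nu\otimes1_\nu\Phi(Y)1_\mu$, as required.
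\end{proof}

Since $*$ is associative and natural, $\Phi$ takes algebras, modules and module maps in the category of admissible modules to algebras, modules and module maps. For the same reason, $\Phi(A)\otimes_D\Phi(X)\cong\Phi(A\otimes X)$ is an isomorphism of left $\Phi(A)$-modules.

\section{Homological properties of the algebras \texorpdfstring{$\ba_\Psi^\g(F)$}{A(F)}}\label{HOM}

\subsection{}\label{HOM10}
Let $(A,C)$ be $(S(\g),\ext\g)$ or $(\ext\g,S(\g))$. Choose a basis $\{x_i\}$ of $\g$ and let $\partial_i$ be the derivation of $C$ (an odd derivation if $C=\ext\g$) with $\partial_ix_k=\delta_{ik}$. The differential $a\otimes c\mapsto\sum_iax_i\otimes\partial_ic$ and the augmentation of $A$ give the classical exact sequence
\begin{equation}\label{koszul}
\cdots\to A\otimes C[2]\to A\otimes C[1]\to A\to\bc\to0.
\end{equation}
For $A=S(\g)$ this is the Koszul resolution. For $A=\ext\g$ it is, up to signs, the de Rham complex of polynomial forms. With $C[j]$ placed in degree $j$, all terms are admissible and all maps are $A$-linear and preserve the degree. The maps do not depend on the basis, so they also commute with $\g$.

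\begin{proof}[Proof of Theorem~\ref{main}{\rm(i)}]
Set $B=\Phi(A)$. By Proposition~\ref{FUN20}, applying $\Phi$ to \eqref{koszul} gives an exact sequence of graded $(B,D)$-bimodules
\begin{equation}\label{res}
\cdots\to B\otimes_D\Phi(C)[2]\to B\otimes_D\Phi(C)[1]\to B\to D\to0.
\end{equation}
The left $B$-module $B\otimes_D\Phi(C)[j]=\bigoplus_{\lambda\in F}B1_\lambda\otimes1_\lambda\Phi(C)[j]$ is projective and is generated in degree $j$. Hence $B$ is Koszul.
\end{proof}

\subsection{}\label{HOM20}
For the rest of this section, set $B=\bs_\Psi^\g(F)$ and $E=\be_\Psi^\g(F)$.
\begin{lem}
We have $E[j]=0$ for $j>|\Psi|$. There exist $\mu'\le_\Psi\nu'$ in $P^+$ such that $E[|\Psi|]\ne0$ whenever $\mu',\nu'\in F$.
\end{lem}
\begin{proof}
Suppose that $1_\lambda E[j]1_\mu\ne0$. Then $\ell(\mu-\lambda)=j$, and by Lemma~\ref{FUN10}(i) the weight $\lambda-\mu$, hence also $\mu-\lambda$, occurs in $\ext^j\g$. So $\mu-\lambda$ is the sum of the weights of $j$ distinct members of a weight basis of $\g$. By \eqref{face} all these weights lie in $\Psi$. Since root spaces are one-dimensional, $j\le|\Psi|$.

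Now let $X=\ext^{|\Psi|}\g$. Choose $\nu'\in P^+$ such that $\nu'+\eta\in P^+$ for all weights $\eta$ of $X$, and set $\mu'=\nu'-\sum_{\beta\in\Psi}\beta$. Since $\mu'-\nu'$ is a weight of $X$, we have $\mu'\in P^+$, and $H_{\mu'\nu'}(X)\ne0$ by Lemma~\ref{FUN10}(ii). Finally, $\mu'\le_\Psi\nu'$ and $d_\Psi(\mu',\nu')=|\Psi|$.
\end{proof}

\subsection{}\label{HOM30}
Let $n$ be the largest $j$ with $E[j]\ne0$. By Lemma~\ref{HOM20}, it remains to show that $B$ has left global dimension $n$.

\begin{proof}[Proof of Theorem~\ref{main}{\rm(ii)}]
Multiplying \eqref{res} on the right by $1_\mu$ gives a projective resolution of the simple module $S_\mu=D1_\mu$. Its terms are $B\otimes_DE[j]1_\mu$, so it has length at most $n$. For degree reasons, the image of each differential lies in $B[1]$ times the next term. The differentials therefore vanish after applying $\Hom_B(-,S_\lambda)$, and
\begin{equation}\label{Ext}
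\Ext^j_B(S_\mu,S_\lambda)\cong(1_\lambda E[j]1_\mu)^*.
\end{equation}
Thus the global dimension is at least $n$.

To pass from the $S_\mu$ to an arbitrary module $M$ we use a standard filtration argument (cf.~\cite{A}). Let $\rho$ be the half-sum of the positive roots, and list $F$ as $\lambda_1,\lambda_2,\dots$ in non-decreasing order of $(\lambda_i,\rho)$. Since $\Psi\subset R^+$, the relation $\lambda_i\le_\Psi\lambda_k$ implies $i\le k$. Hence $M_r=\bigoplus_{i\le r}1_{\lambda_i}M$ is a submodule of $M$, and $M_r/M_{r-1}$ is a direct sum of copies of $S_{\lambda_r}$. By the horseshoe lemma, a projective resolution of $M_{r-1}$ of length at most $n$ extends to one of $M_r$, again of length at most $n$, by adding projective summands to its terms. The union of these resolutions is a projective resolution of $M$ of length at most $n$.
\end{proof}

\begin{rem}
Each $\Phi(X)1_\mu$ is finite-dimensional, because $\le_\Psi\mu$ is finite. The argument therefore gives the same global dimension for the category of finite-dimensional $B$-modules.
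\end{rem}

\section{The quadratic dual of \texorpdfstring{$\bs_\Psi^\g(F)$}{S(F)}}\label{QUAD}

\subsection{}\label{QUAD10}
Set $W=\Phi(\g)$. By Proposition~\ref{FUN20}, $*$ identifies the algebra $T_D(W)$ with $\Phi(T(\g))$. Regard $\ext^2\g$ and $S^2(\g)$ as the spaces of skew-symmetric and symmetric tensors in $\g\otimes\g$, so that
\begin{equation}\label{split}
W\otimes_DW=\Phi(\g\otimes\g)=\Phi(\ext^2\g)\oplus\Phi(S^2(\g)).
\end{equation}
Let $Q=\ext^2\g$ if $A=S(\g)$, and $Q=S^2(\g)$ if $A=\ext\g$. Applying $\Phi$ to the exact sequence $T(\g)\otimes Q\otimes T(\g)\to T(\g)\to A\to0$, whose first map is multiplication, we obtain the quadratic presentations
\begin{equation}\label{pres}
\bs_\Psi^\g(F)=T_D(W)/\langle\Phi(\ext^2\g)\rangle,\qquad \be_\Psi^\g(F)=T_D(W)/\langle\Phi(S^2(\g))\rangle.
\end{equation}

\subsection{}
We now show that the two summands in \eqref{split} are orthogonal complements. Let $\sigma$ be the anti-automorphism of $\g$ which fixes the Cartan subalgebra and interchanges the Chevalley generators $e_i$ and $f_i$. Every simple finite-dimensional module, including $\g$ itself, has a non-degenerate symmetric bilinear form with $(xv,w)=(v,\sigma(x)w)$ for $x\in\g$ \cite[\S\S3.14--3.15]{H}. Fix these forms and give tensor products the product form. Then the transpose $\psi^t$ of a $\g$-map $\psi$ is again a $\g$-map.

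\begin{proof}[Proof of Theorem~\ref{main}{\rm(iii)}]
Let $X$ be $\g$ or $\g\otimes\g$. By Schur's lemma we can define a bilinear form on $H_{\lambda\mu}(X)$ by
$$\psi^t\circ\phi=\langle\phi,\psi\rangle\id_{V(\lambda)}.$$
It is non-degenerate, since a non-zero $\phi$ has a left inverse by complete reducibility, and every $\g$-map $X\otimes V(\mu)\to V(\lambda)$ is a transpose. Give $\Phi(X)$ the orthogonal sum of these forms.

For $\phi\in H_{\lambda\nu}(\g)$, $\phi'\in H_{\nu\mu}(\g)$, $\psi\in H_{\lambda\kappa}(\g)$ and $\psi'\in H_{\kappa\mu}(\g)$, Schur's lemma gives
$$(\psi*\psi')^t\circ(\phi*\phi')=\psi^t\circ\big(\id_\g\otimes((\psi')^t\circ\phi')\big)\circ\phi=
\begin{cases}\langle\phi,\psi\rangle\langle\phi',\psi'\rangle\id_{V(\lambda)},&\nu=\kappa,\\0,&\nu\ne\kappa.\end{cases}$$
So the form on $\Phi(\g\otimes\g)=W\otimes_DW$ is the product form. Since $\ext^2\g$ and $S^2(\g)$ are orthogonal in $\g\otimes\g$, the two summands in \eqref{split} are orthogonal. By non-degeneracy, each is the orthogonal complement of the other.

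The map $w\mapsto\langle w,\cdot\rangle$ extends to an anti-isomorphism $T_D(W)\to T_D(W^\vee)$ fixing the $1_\lambda$. We have just shown that it takes $\Phi(S^2(\g))$ onto $\Phi(\ext^2\g)^\perp$. By \eqref{pres}, it induces an isomorphism $\be_\Psi^\g(F)^{op}\cong\bs_\Psi^\g(F)^!$.
\end{proof}
This completes the proof of Theorem~\ref{main}.

\section{The category \texorpdfstring{$\mathcal G_2[\le_\Psi\lambda]$}{G2}}\label{CAT}

\subsection{}
We finish by deducing the description of the truncated categories \cite[Theorem~2]{CG} on which the original proof was based. An object of $\mathcal G_2$ is a $\bz_+$-graded $\g$-module $M$ with finite-dimensional components, together with a graded $\g$-map $a:\g\otimes M\to M$ (the action of $\g_{\rm ad}$) such that $a\circ(\id\otimes a)$ vanishes on $\ext^2\g\otimes M$. Let $V(\nu,s)$ denote $V(\nu)$ placed in degree $s$, with $a=0$.

Fix $\lambda\in P^+$, let $F=(\le_\Psi\lambda)$, and keep the notation $B$, $E$ of \S\ref{HOM20}. Let $\mathcal C$ be the category of graded $\g$-modules which are finite direct sums of the $V(\nu,d_\Psi(\nu,\lambda))$, $\nu\in F$. Then $\mathcal G_2[\le_\Psi\lambda]$ is the full subcategory of $\mathcal G_2$ of objects whose underlying graded $\g$-module is in $\mathcal C$.

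\begin{thm}
The category $\mathcal G_2[\le_\Psi\lambda]$ is equivalent to the category of finite-dimensional left $B$-modules. In particular, it has a projective generator with endomorphism algebra $B^{op}$. The spaces $\Ext^j$ between its simple objects are isomorphic to those computed in $\mathcal G_2$.
\end{thm}
\begin{proof}
For a graded $\g$-module $N$ with finite-dimensional components, set
$$\Gamma(N)=\bigoplus_{\nu\in F}\Hom_\g(V(\nu),N[d_\Psi(\nu,\lambda)]).$$
By complete reducibility and Schur's lemma, $\Gamma$ is an equivalence from $\mathcal C$ to finite-dimensional $D$-modules. Moreover, for $M\in\mathcal C$ it identifies graded $\g$-maps $N\to M$ with $D$-maps $\Gamma(N)\to\Gamma(M)$. For admissible $X$, the map $\phi\otimes m\mapsto(\id_X\otimes m)\circ\phi$ is an isomorphism
$$\Phi(X)\otimes_D\Gamma(M)\cong\Gamma(X\otimes M).$$
Indeed, we may assume that $M=V(\mu,d_\Psi(\mu,\lambda))$. The right side is then $\bigoplus_{\nu\in F}H_{\nu\mu}(X[\ell(\mu-\nu)])$, which equals $\Phi(X)1_\mu$ by \eqref{ineq}.

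Taking $X=\g$, we see that maps $a:\g\otimes M\to M$ correspond, naturally in $M$, to $T_D(W)$-module structures on $\Gamma(M)$. Taking $X=\ext^2\g$, we see that the condition on $a$ holds exactly when $\Phi(\ext^2\g)$ acts by zero. The equivalence now follows from \eqref{pres}.

Let $\mu,\nu\in F$, $r=d_\Psi(\mu,\lambda)$ and $s=d_\Psi(\nu,\lambda)$. Tensoring \eqref{koszul} for $A=S(\g)$ with $V(\mu,r)$ gives a resolution in $\mathcal G_2$ whose terms are induced from $\g$, hence projective. Therefore $\Ext^j_{\mathcal G_2}(V(\mu,r),V(\nu,s))$ vanishes unless $j=s-r=\ell(\mu-\nu)$, in which case it is
$$\Hom_\g(\ext^j\g\otimes V(\mu),V(\nu))\cong H_{\nu\mu}(\ext^j\g)^*.$$
By \eqref{ineq}, it is thus isomorphic to $(1_\nu E[j]1_\mu)^*$ for all $j$, in agreement with \eqref{Ext}.
\end{proof}

\end{document}
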